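\documentclass{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[T1]{fontenc}
\usepackage{setspace}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{{\rm supp}}
\newcommand{\sign}{{\rm sign}}
\newcommand{\sel}{{\rm sel}}
\newcommand{\prox}{{\rm prox}}
\newcommand{\FDP}{{\rm FDP}}
\newcommand{\FDR}{{\rm FDR}}
\newcommand{\dw}{\partial_{\|.\|_w}}

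\setlist[enumerate]{label=\arabic*)}

\begin{document}

\onehalfspacing

\title{False Discovery Rate Control by SLOPE Beyond Orthogonal Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
SLOPE was designed to control the false discovery rate (FDR), but the
original guarantee requires an orthogonal design. For Gaussian
designs, we prove that square-root SLOPE with the unmodified
Benjamini--Hochberg weights has FDR at most $qp_0/p + o(1)$ whenever
$\log^2 p = o(n)$. The bound is uniform over all coefficient vectors
and noise levels, with no assumption on sparsity or signal strength.
For ordinary SLOPE we find the sharp threshold: if $k \to \infty$,
$k/p \to 0$ and $k\log^2(p/k)/n \to c$, the largest FDR over
$k$-sparse vectors tends to $\min\{1,qe^{2c}\}$. Both results rest on
a two-sided finite-sample bound for the number of false discoveries,
which allows an arbitrary response and arbitrary non-null columns. In
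this generality, it also yields explicit weights that control the FDR
for every $n$ and $p$.
\end{abstract}

\medskip

\noindent {\bf Keywords:} penalized estimation, SLOPE, false discovery
rate, model selection, Gaussian design, signed permutahedron.

\smallskip

\noindent {\bf MSC 2020:} Primary 62J07; Secondary 62J15.

\section{Introduction} \label{sec:intro}

Consider the regression model $Y = X\beta + \eps$ with $X \in \R^{n
\times p}$, where $p$ may be much larger than $n$. An estimator
penalized by a polyhedral norm has components that are exactly zero,
and so it selects a model. \cite{ST22} describe the patterns that such
an estimator \emph{can} select through the faces of the dual unit
ball, which for SLOPE is the signed permutahedron. Selecting exactly
the true pattern requires restrictive conditions \citep{GSST23}. When
these fail, one would still like to know which proportion of the
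selected variables is wrong. This is the question for which SLOPE was
introduced, and it is the subject of the present article.

\subsection{SLOPE and the false discovery rate}

For weights $w_1 \geq \dots \geq w_p > 0$, let $\|b\|_w = \sum_j
w_j|b|_{(j)}$, where $|b|_{(1)} \geq \dots \geq |b|_{(p)}$. We study
the minimizers over $b \in \R^p$ of
\begin{align}
\frac{1}{2\sigma\sqrt n}\|Y - Xb\|_2^2 + \|b\|_w & \qquad \text{(SLOPE)}, \label{eq:slope} \\
\|Y - Xb\|_2 + \|b\|_w & \qquad \text{(square-root SLOPE)}. \label{eq:sqrt}
\end{align}
The first is the estimator of \cite{BBSSC15}, scaled for columns of
length about $\sqrt n$ and noise level $\sigma$. The second is due to
\cite{SvdG17} and does not involve $\sigma$. In either case,
$\hat\beta$ denotes the minimizer of smallest Euclidean norm.

Given a set $N$ of $p_0$ null variables, we put
$$
\hat S = \supp(\hat\beta), \quad R = |\hat S|, \quad V = |\hat S \cap N|, \quad
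\FDP = \frac{V}{\max\{R,1\}}, \quad \FDR = \E(\FDP).
$$
Let $T(x) = 2(1 - \Phi(x))$ be the two-sided standard normal tail. The
\emph{BH weights} of level $q \in (0,1)$, named after \cite{BH95}, are
defined by
$$
T(w_r) = qr/p, \qquad r = 1,\dots,p.
$$
If $X'X = n\I_p$ and the noise is Gaussian, SLOPE with these weights
satisfies $\FDR \leq qp_0/p$ for every $\beta$ \citep{BBSSC15}. This
excludes $p > n$, and the simulations in the same article show that,
already for a design with independent Gaussian entries, control is
lost as the number $k$ of non-zero coefficients grows.

\subsection{From orthogonal to Gaussian designs}

The strongest guarantees that we know of for high-dimensional Gaussian
designs need three restrictions at once: weights inflated by a fixed
factor $1 + \delta$, a sparse $\beta$, and a lower bound on all its
non-zero coefficients. Under such conditions, \cite{SC16} explain how
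FDR control follows from their analysis when $k\log p = o(n)$, and
\cite{KB20} prove that the FDR tends to zero when $k^2\log p = o(n)$.
The latter authors conjecture that the condition on signal strength is
unnecessary, and they ask whether $\delta$ can be sent to zero so that
the limiting FDR equals $q$.

We show that the unmodified BH weights suffice and that signal
strength need not be restricted. For SLOPE, what must be restricted is
sparsity, and the exact condition is $k\log^2(p/k) = o(n)$
(Theorem~\ref{thm:threshold}). For square-root SLOPE, sparsity need
not be restricted either (Theorem~\ref{thm:fdr}).

The difference has a simple explanation. In Theorem~\ref{thm:count},
we show that the number of false discoveries is determined, up to
Poisson-type fluctuations, by two observable quantities: the size of
the selected model and the length of the dual solution. For SLOPE,
shrinkage of the non-zero coefficients makes the dual solution too
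long. For square-root SLOPE, its length is at most one by
construction.

\subsection{Related works}

\cite{HWB23} obtain asymptotic FDR control for SLOPE when $p$ is fixed
and $n \to \infty$. When $k$, $n$ and $p$ are proportional and the
coefficients have a limiting distribution, the limiting error rates
are studied by \cite{HL22} and \cite{BKRS23}. Weights aimed at the
tail of the FDP are proposed by \cite{LZCLT23}. For the LASSO and the
square-root LASSO, \cite{Bre19} and \cite{DPHNG19} use the optimality
conditions to approximate the expected number of false selections.
Knockoff methods \citep{BC15,CFJL18} control the FDR for far more
general designs by adding artificial variables and a separate
filtering step. Our concern is different, namely the support of the
penalized estimator itself.

The proof of Theorem~\ref{thm:count} treats the null \emph{columns} as
a random sample of constraints in the dual problem and compares
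problems with different numbers of such columns. This comparison,
including the ratios of binomial coefficients it produces, comes from
the theory of sample compression and scenario optimization, see
\cite{CG23}. Their two-sided theorem assumes that constraints which
are harmless one at a time are harmless together. The signed
permutahedron does not have this property, and we get around this by
truncating the weights. For small models, we localize the argument of
\cite{BBSSC15} for orthogonal designs.

\subsection{Notation and structure}

We write $[p] = \{1,\dots,p\}$, $\|b\|_0 = |\supp(b)|$ and $W_r = w_1
+ \dots + w_r$. For $J \subseteq [p]$, $X_J$ and $b_J$ consist of the
columns and components indexed by $J$. For matrices, $\|.\|_2$ is the
operator norm. The length of the dual solution enters through
$$
\hat t = \frac{\|Y - X\hat\beta\|_2}{\sigma\sqrt n} \;\text{ for SLOPE}, \qquad
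\hat t = 1 \;\text{ for square-root SLOPE},
$$
with the convention $T(x/0) = 0$. Finally, $H(v,\mu) = v\log(v/\mu) -
v + \mu$.

Section~\ref{sec:count} contains the finite-sample bounds, and
Section~\ref{sec:fdr} the results for the BH weights under Gaussian
designs. Section~\ref{sec:concl} concludes. The proofs are given in
Appendix~\ref{app:proofs}.

\section{A finite-sample bound for the number of false discoveries}
\label{sec:count}

In this section, we only make an assumption on the null columns.

\begin{definition}[Independent nulls]
We say that $(X,Y)$ has independent nulls if the columns $X_j$, $j \in
N$, are iid $\mN(0,\I_n)$ and jointly independent of $(Y,X_{N^c})$.
\end{definition}

The remaining columns may be deterministic, strongly correlated or
identical. The response may be discrete or heavy-tailed, and it may
depend on $X_{N^c}$ in any way. In \eqref{eq:slope}, $\sigma > 0$ is
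then just a tuning parameter.

\begin{theorem}[Number of false discoveries] \label{thm:count}
Let $(X,Y)$ have independent nulls, and consider SLOPE or square-root
SLOPE with arbitrary weights. For $r \in [p]$ and $\pi \in (0,1)$, the
following holds.
\begin{enumerate}
\item If $v \geq (p_0+1)\pi$, then
$$
\P\big(R \leq r,\; T(w_r/\hat t) \leq \pi,\; V \geq v\big) \leq e^{-H(v,(p_0+1)\pi)}.
$$
\item If $0 \leq v \leq p_0\pi$ and $p_0 \geq 1$, then
$$
\P\big(R \geq r,\; Y \neq X\hat\beta,\; T(w_r/\hat t) \geq \pi,\; V \leq v\big) \leq e^{-H(v,p_0\pi)}.
$$
\end{enumerate}
\end{theorem}

The right-hand sides are the Chernoff bounds of a Poisson variable. So
$V$ is close to $p_0T(w_R/\hat t)$, although the selections of
different variables are dependent. In terms of the FDP, this reads as
follows.

\begin{corollary} \label{cor:fdp}
In the setting of Theorem~\ref{thm:count}, let $\gamma \in (0,1)$ and
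$x > 0$, and let $M \geq 1$ be an integer. Each of the events
\begin{gather*}
\big\{R > M,\; T(w_R/\hat t) \leq \gamma R/p,\; \FDP \geq \gamma p_0/p + 1/M + x\big\}, \\
\big\{R > M,\; Y \neq X\hat\beta,\; T(w_R/\hat t) \geq \gamma R/p,\; \FDP \leq \gamma p_0/p - x\big\}
\end{gather*}
has probability at most $2x^{-2}e^{-Mx^2/2}$.
\end{corollary}

For square-root SLOPE with BH weights, $T(w_R/\hat t) = qR/p$.
Therefore, whenever this estimator selects many variables without
interpolating the data, its realized FDP is close to $qp_0/p$,
whatever $n$ and $p$ are. By making the first weights more
conservative, we obtain a guarantee with no error term.

\begin{corollary}[Control for every $n$ and $p$] \label{cor:exact}
Let $\gamma \in (0,1)$ and $\alpha \in (0,1/4]$. Define weights by
$$
T(w_r) = \frac{\mu_{\lfloor\gamma r\rfloor + 1}}{p+1}, \quad \text{where } \;
\mu_v = v\exp\big(-x_v - \sqrt{2x_v}\big) \; \text{ and } \;
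x_v = \frac1v\log\frac{v(v+1)}{\alpha}.
$$
If $(X,Y)$ has independent nulls, then square-root SLOPE satisfies
$\P(\FDP > \gamma) \leq \alpha$, and in particular $\FDR \leq \gamma +
\alpha$.
\end{corollary}

Since $\mu_v/v \to 1$, these weights approach the BH weights of level
$\gamma$ as $r$ grows. Gaussianity is not essential for the upper
bounds. The proofs of part~1) of Theorem~\ref{thm:count} and of
Corollary~\ref{cor:exact} apply to any iid null columns, if $T$ is
replaced by a continuous, strictly decreasing function, vanishing at
infinity, with $\P(|X_j'u| \geq x) \leq T(x)$ for all unit vectors $u$
and all $x \geq 0$. For entries that are independent random signs, one
can take $T(x) = 2e^{-x^2/2}$.

\section{The false discovery rate for Gaussian designs} \label{sec:fdr}

We now turn to the \emph{Gaussian model}: $Y = X\beta + \eps$, where
$X$ has iid $\mN(0,1)$ entries, $\eps \sim \mN(0,\sigma^2\I_n)$ is
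independent of $X$, and $N = \{j : \beta_j = 0\}$. Throughout this
section, $w$ is the vector of BH weights of a fixed level $q \in
(0,1)$.

\subsection{Control at every sparsity level by square-root SLOPE}

\begin{theorem}[FDR control] \label{thm:fdr}
There is a constant $C$, depending only on $q$, such that in the
Gaussian model, square-root SLOPE satisfies
$$
\FDR \leq \frac{qp_0}{p} + C\left(\frac{\log^2(ep)}{n}\right)^{1/11}
$$
for all $n$ and $p$, all $\beta \in \R^p$ and all $\sigma > 0$.
\end{theorem}

The vector $\beta$ may have more than $n$ non-zero components, and its
pattern need not be accessible in the sense of \cite{ST22}. In
particular, $\hat\beta$ need not be consistent. The leading term
cannot be lowered in general, by Corollary~\ref{cor:fdp}. We have not
tried to optimize the exponent.

Corollary~\ref{cor:fdp} takes care of large selected models. Small
models need a different argument, since a single false discovery then
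changes the FDP substantially. We show in
Proposition~\ref{prop:compare} that they are selected, up to a small
error in total variation, with the same probabilities as in a suitable
problem with orthogonal design.

FDR control does not come at the expense of estimation.

\begin{proposition}[Sharp estimation error] \label{prop:minimax}
Let $k \geq 1$, $k/p \to 0$ and $k\log(p/k)/n \to 0$. In the Gaussian
model, square-root SLOPE satisfies, for every $\nu > 0$,
$$
\sup_{\|\beta\|_0 \leq k} \P\left(\|\hat\beta - \beta\|_2^2 >
(1+\nu)\frac{2\sigma^2k\log(p/k)}{n}\right) \longrightarrow 0.
$$
\end{proposition}

When $k\log p = o(n)$, no estimator has a constant smaller than $2$
\citep[Theorem~1.3]{SC16}. That article approaches this constant with
known $\sigma$ and inflated weights, while \cite{Der18} obtains the
optimal rate for square-root SLOPE with weights that are a
sufficiently large multiple of $\sqrt{\log(2p/r)}$. Here, one convex
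program, which uses neither $k$ nor $\sigma$, attains both the nominal
FDR bound and the optimal constant.

\subsection{The sharp threshold for SLOPE}

\begin{theorem}[Worst-case FDR of SLOPE] \label{thm:threshold}
Let $k \to \infty$, $k/p \to 0$ and $k\log^2(p/k)/n \to c \in
[0,\infty)$. In the Gaussian model, SLOPE satisfies
$$
\sup_{\|\beta\|_0 \leq k} \FDR \longrightarrow \min\{1, qe^{2c}\}.
$$
The limit is attained by vectors with $k$ components equal to $\sigma$
and all others equal to zero.
\end{theorem}

The supremum is monotone in $k$. Passing to subsequences, and
increasing or decreasing $k$ where necessary, we obtain the following
characterization.

\begin{corollary}[Necessary and sufficient condition] \label{cor:iff}
Let $k \geq 1$, $k/p \to 0$ and $\log^2p = o(n)$. In the Gaussian
model, SLOPE satisfies $\limsup\,\sup_{\|\beta\|_0 \leq k}\FDR \leq q$
if and only if $k\log^2(p/k) = o(n)$.
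\end{corollary}

As long as $\log^3p = O(n)$, this range contains the range $k^2\log p
= o(n)$ of \cite{KB20}. Within it, one can thus take $\delta = 0$ and
drop the condition on signal strength, and the worst-case FDR tends to
exactly $q$ when $k \to \infty$. Note that FDR control by SLOPE needs
more observations than consistent estimation does, by a factor
$\log(p/k)$.

\begin{example}
If $p = n$, SLOPE controls the FDR asymptotically for every $k =
o(n)$. Now let $p = n^2$, $k \sim n/\log^2n$ and $q = 0.1$, and let
the non-zero coefficients equal $\sigma$. Then $c = 1$, and the FDR of
SLOPE tends to $0.1e^2 \approx 0.74$. On the same data, square-root
SLOPE selects all non-null variables with probability tending to one
by Proposition~\ref{prop:minimax}, and its FDR is at most $0.1 +
o(1)$.
\end{example}

\section{Conclusion and perspective} \label{sec:concl}

For independent null variables, the number of false discoveries of
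SLOPE is governed by the size of the selected model and the length of
the dual solution. This gives FDR control without sparsity for the
square-root version, the exact point of failure for the original
version, and weights that are valid in every finite sample. Two
questions remain open here. We do not know whether the error term in
Theorem~\ref{thm:fdr} can be removed. Also, our arguments use the
independence of the null columns in an essential way, and they say
nothing about null variables that are correlated with non-null ones.
On the other hand, the proof of Theorem~\ref{thm:count} uses little
about the loss beyond convexity, which suggests extensions to
generalized linear models and to group penalties.

\appendix

\section{Appendix -- Proofs} \label{app:proofs}

\subsection{Facts about the signed permutahedron and orthogonal designs}

The dual unit ball of $\|.\|_w$ is the signed permutahedron
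$$
P_w^\pm = \Big\{s \in \R^p : \sum_{j \in E}|s_j| \leq W_{|E|} \text{ for all } E \subseteq [p]\Big\},
$$
and $\dw(b) = \{s \in P_w^\pm : s'b = \|b\|_w\}$, see \cite{BBSSC15}
and \cite{ST22}. Let $s \in \dw(b)$, $I = \supp(b)$ and $r = |I|$.
Summation by parts shows that $s_jb_j \geq 0$ for all $j$ and that
$\sum_{j \in I}|s_j| = W_r$. Subtracting the constraints for $I
\setminus E$ and $I \cup E$, respectively, gives
\begin{equation} \label{eq:face}
\sum_{j \in E}|s_j| \geq W_r - W_{r-|E|} \;\text{ for } E \subseteq I, \qquad
\sum_{j \in E}|s_j| \leq W_{r+|E|} - W_r \;\text{ for } E \subseteq I^c.
\end{equation}

Write the objective in \eqref{eq:slope} or \eqref{eq:sqrt} as $L(Y -
Xb) + \|b\|_w$. Then $b$ is a minimizer if and only if there is a
\emph{dual solution} $u \in \partial_L(Y - Xb)$ with $X'u \in \dw(b)$.
In this case $X'u \in \dw(\tilde b)$ for every other minimizer $\tilde
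b$, since
$$
L(Y - X\tilde b) + \|\tilde b\|_w \geq L(Y - Xb) + \|b\|_w + \big(\|\tilde b\|_w - u'X\tilde b\big).
$$
For $f \in \R^n$, let $\rho(f) = \sigma\sqrt n$ for SLOPE and $\rho(f)
= \|f\|_2$ for square-root SLOPE. If $f = Y - X\hat\beta \neq 0$, then
$u = f/\rho(f)$ and $\|u\|_2 = \hat t$. In all cases, $\|u\|_2 \leq
\hat t$.

For $J \subseteq [p]$, let $b^J$ be the smallest-norm minimizer of the
objective among vectors supported in $J$. Clearly,
\begin{equation} \label{eq:restrict}
\hat S \subseteq J \implies \hat\beta = b^J.
\end{equation}
Finally, let $\prox(z)$ be the minimizer of $\frac12\|z - b\|_2^2 +
\|b\|_w$, and let $\sel(z)$ be its support. The first part of the next
lemma is known \citep{BBSSC15,KB20}.

\begin{lemma} \label{lem:sel}
Let $z \in \R^p$, $I \subseteq [p]$ and $r = |I|$.
\begin{enumerate}
\item We have $\sel(z) = I$ if and only if
\begin{align}
\sum_{j \in E}|z_j| & > W_r - W_{r-|E|} \quad \text{for all non-empty } E \subseteq I, \label{eq:in} \\
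\sum_{j \in E}|z_j| & \leq W_{r+|E|} - W_r \quad \text{for all } E \subseteq I^c. \label{eq:out}
\end{align}
\item If $|z_j| \leq |\tilde z_j|$ for all $j$, then $\sel(z)
\subseteq \sel(\tilde z)$.
\item The set $\sel(z)$ does not change when some $|z_j|$ varies
within $[0,w_p]$, or within $(w_1,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $b = \prox(z)$, we have $s = z - b \in \dw(b)$ and $|z_j| = |s_j|
+ |b_j|$. So the conditions are necessary by \eqref{eq:face}. Now
suppose that $|z_j| \leq |\tilde z_j|$ for all $j$, that $(z,I)$
satisfies \eqref{eq:in} and that $(\tilde z,\tilde I)$ satisfies
\eqref{eq:out}. If $E = I \setminus \tilde I$ were non-empty, we would
get $W_r - W_{r-|E|} < W_{|\tilde I|+|E|} - W_{|\tilde I|}$, which is
impossible since $|\tilde I| \geq r - |E|$. Hence $I \subseteq \tilde
I$. This proves 2), and it shows that at most one set satisfies both
conditions, which gives 1). If $|z_j| \leq w_p$, then $j \notin
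\sel(z)$, and \eqref{eq:out} for $E \ni j$ follows from the inequality
for $E \setminus \{j\}$. If $|z_j| > w_1$, then $j \in \sel(z)$, and
the same is true of \eqref{eq:in}. This gives 3).
\end{proof}

\begin{lemma} \label{lem:orth}
Let $z_{N^c}$ be fixed and let $z_j$, $j \in N$, be iid $\mN(0,t^2)$.
If $T(w_r/t) \leq \gamma r/p$ for all $r \leq \min\{m,p\}$, then
$$
\E\left[\frac{|\sel(z) \cap N|}{\max\{|\sel(z)|,1\}};\; |\sel(z)| \leq m\right]
\leq \frac{\gamma p_0}{p}\,\P(|\sel(z)| \leq m).
$$
\end{lemma}

\begin{proof}
For $j \in N$, let $R_j$ be the size of the selected set after $z_j$
is replaced by $\max\{|z_j|,2w_1\}$. By Lemma~\ref{lem:sel}, $R_j$
does not depend on $z_j$, and $R_j \geq |\sel(z)|$. Moreover, if $j
\in \sel(z)$ and $|\sel(z)| = r$, then $R_j = r$ and $|z_j| > w_r$.
The left-hand side is therefore at most
$$
\sum_{j \in N}\sum_{r \leq \min\{m,p\}}\frac{T(w_r/t)}{r}\P(R_j = r)
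\leq \frac\gamma p\sum_{j \in N}\P(R_j \leq m)
\leq \frac{\gamma p_0}{p}\P(|\sel(z)| \leq m). \qedhere
$$
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:count} and Corollaries
\ref{cor:fdp} and \ref{cor:exact}}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Since $H(.,\mu)$ decreases on $[0,\mu]$ and increases on
$[\mu,\infty)$, we may assume that $v$ is an integer, and also that $v
\leq p_0$. Extend the null columns to an infinite iid sequence
$Z_1,Z_2,\dots$, independent of $(Y,X_{N^c})$. By \emph{problem $m$},
we mean the problem with response $Y$ and design
$(X_{N^c},Z_1,\dots,Z_m)$, with weights specified below. Let $U_m
\subseteq [m]$ be its set of selected null columns, and let $R_m$ and
$\hat t_m$ be its values of $R$ and $\hat t$. In each part, we define
an event $\mA_m$ that is invariant under permutations of
$Z_1,\dots,Z_m$, and we put $a_m(j) = \P(U_m = [j],\, \mA_m)$. By
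exchangeability,
\begin{equation} \label{eq:exch}
\P(|U_m| = j,\, \mA_m) = \binom mj a_m(j), \quad \text{so that} \quad
\sum_{j=0}^m\binom mj a_m(j) \leq 1.
\end{equation}

\emph{1)} We use the truncated weights $\tilde w =
(w_1,\dots,w_r,w_r,w_r,\dots)$ and $\mA_m = \{T(w_r/\hat t_m) \leq
\pi\}$. On $\R^p$ we have $\|b\|_{\tilde w} \geq \|b\|_w$, with
equality if $\|b\|_0 \leq r$. Thus, if $R \leq r$, the minimizers of
problem $p_0$ form a subset of the original minimizers that contains
$\hat\beta$, and $\hat\beta$ is also the solution of problem $p_0$. It
suffices to bound $P = \P(|U_{p_0}| \geq v,\, \mA_{p_0})$.

Let $b$ be the solution of problem $m$, and $u$ its dual solution of
smallest norm. For $\tilde b$ of the same dimension as $b$ and $x \in
\R$, we have $\|(\tilde b,x)\|_{\tilde w} \geq \|\tilde b\|_{\tilde w}
+ w_r|x|$. By the subgradient inequality for $L$, the objective of
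problem $m+1$ at $(\tilde b,x)$ therefore exceeds its value at $(b,0)$
by at least $(w_r - |Z_{m+1}'u|)|x|$. So if $|Z_{m+1}'u| < w_r$, the
solution of problem $m+1$ is $(b,0)$. As $Z_{m+1}$ is independent of
problem $m$ and $\|u\|_2 \leq \hat t_m$, we obtain
$$
a_{m+1}(j) \geq (1-\pi)a_m(j).
$$
For $m \geq p_0$, the ratio $\binom mj/\binom{p_0}j$ is non-decreasing
in $j \leq p_0$. Hence \eqref{eq:exch} yields
$$
1 \geq (1-\pi)^{m-p_0}\sum_{j=v}^{p_0}\binom mj a_{p_0}(j)
\geq P\,(1-\pi)^{m-p_0}\frac{\binom mv}{\binom{p_0}v}
= P\prod_{l=p_0+1}^m\frac{1-\pi}{1-v/l}.
$$
For $m = \lfloor v/\pi\rfloor$, the logarithm of the product is at
least
$$
\sum_{l=p_0+1}^m\Big(\frac vl - \pi\Big) \geq \int_{p_0+1}^{v/\pi}\Big(\frac vx - \pi\Big)dx
= H(v,(p_0+1)\pi).
$$

\emph{2)} For $m \leq p_0$, problem $m$ now uses the first $p - p_0 +
m$ of the original weights. Let $\mA_m$ be the event that $R_m \geq
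r$, that the residual is non-zero and that $T(w_r/\hat t_m) \geq \pi$.
Suppose that $U_{m+1} = [j]$ for some $j \leq m$, and that $\mA_{m+1}$
holds. By \eqref{eq:restrict}, problems $m$ and $m+1$ have the same
solution. They then have the same dual solution $u$, with $\|u\|_2 =
\hat t_m$, and \eqref{eq:face} gives $|Z_{m+1}'u| \leq w_r$. Therefore
$a_{m+1}(j) \leq (1-\pi)a_m(j)$. For $m = \lfloor v/\pi\rfloor$, which
lies between $v$ and $p_0$, it follows from \eqref{eq:exch} that
$$
\sum_{j=0}^v\binom{p_0}j a_{p_0}(j) \leq (1-\pi)^{p_0-m}\frac{\binom{p_0}v}{\binom mv}
= \prod_{l=m+1}^{p_0}\frac{1-\pi}{1-v/l}.
$$
The logarithm of this product is at most $-\sum_{l=m+1}^{p_0}(\pi -
v/l) \leq -\int_{v/\pi}^{p_0}(\pi - v/x)dx = -H(v,p_0\pi)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fdp}]
For $M < r \leq p$, apply Theorem~\ref{thm:count} with $\pi = \gamma
r/p$, and with $v = (p_0+1)\pi + xr$ or $v = p_0\pi - xr$. Note that
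$\pi \leq r/M$. If $v \notin [0,r]$, the part of the event on which $R
= r$ is empty. Otherwise, the inequality $H(v,\mu) \geq
(v-\mu)^2/(2\max\{v,\mu\})$ bounds its probability by $e^{-rx^2/2}$.
Summing over $r > M$ proves the claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
Since $\log(v(v+1)/\alpha) > 2$ for $v \geq 1$, differentiation shows
that $x_v$ decreases. So $\mu_v$ increases, and $\mu_v < v$, which
shows that the weights are positive and non-increasing. From
$e^{-y-y^2/2} \geq 1 - y$ with $y = \sqrt{2x_v}$, we get $H(v,\mu_v)
\geq vx_v$. Let $r_v$ be the largest $r \in [p]$ with $\gamma r < v$,
so that $T(w_{r_v}) \leq \mu_v/(p+1)$. If $\FDP > \gamma$, then $V =
v$ and $R \leq r_v$ for some $v \geq 1$. By Theorem~\ref{thm:count},
this has probability at most $\sum_{v \geq 1}\alpha/(v(v+1)) =
\alpha$.
\end{proof}

\subsection{Facts about Gaussian designs} \label{app:gauss}

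From now on, we work in the Gaussian model with BH weights. Constants
$C$, and those implied by $O(.)$, depend only on $q$ and may change
from line to line. On $[0,\infty)$, the function $T(x)e^{x^2/2}$
decreases and $xT(x)e^{x^2/2}$ increases. These standard facts give,
for $x,t > 0$ and $r \leq m \leq p$,
\begin{gather}
\min\{1,t\} \leq \frac{T(x/t)}{T(x)\exp\big(x^2(1-t^{-2})/2\big)} \leq \max\{1,t\}, \label{eq:tail} \\
w_r^2 \leq 2\log(p/(qr)), \qquad w_r^2 \leq w_m^2 + 2\log(m/r). \label{eq:weights}
\end{gather}

For an integer $m \geq 1$, let $\ell_m = 1 + \max\{\log(p/m),0\}$ and
$a = \sqrt{m\ell_m}$. Note that $\max\{m,\ell_1\} \leq a^2 \leq
m\ell_1$. In this subsection, we assume that $a^2/n$ is smaller than a
suitable constant depending on $q$. Let $I_m$ consist of the indices
of $\min\{2m,p\}$ largest values $|\beta_j|$, and let $\mJ_m = \{J
\supseteq I_m : |J| \leq 4m\}$. By convexity and \eqref{eq:weights},
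\begin{equation} \label{eq:sJ}
\|s_J\|_2^2 \leq w_1^2 + \dots + w_{|J|}^2 \leq Ca^2 \quad
\text{for } s \in P_w^\pm \text{ and } |J| \leq 4m.
\end{equation}
For $J \in \mJ_m$, we regard the variables outside $J$ as part of the
noise and define
\begin{gather*}
e_J = Y - X_J\beta_J, \qquad \sigma_J^2 = \sigma^2 + \|\beta_{J^c}\|_2^2, \qquad
\chi_J = \|e_J\|_2/\sigma_J, \\
g^J = X_J'e_J/\|e_J\|_2, \qquad D_J = \|X_J'X_J - g^J(g^J)' - n\I\|_2/\sqrt n.
\end{gather*}
For $J = I_m$, we write $\bar e$, $\bar\sigma$ and $\bar\chi$. We let
$\bar b$ be equal to $\beta$ on $I_m$ and zero elsewhere, so that
$\bar e = Y - X\bar b$.

Since $e_J$ is independent of $X_J$, the variables $g^J$, $\chi_J$ and
$D_J$ are independent. The vector $g^J$ is standard normal, $\chi_J^2$
is chi-squared with $n$ degrees of freedom, and $X_J'X_J - g^J(g^J)'$
is Wishart with $n-1$ degrees of freedom. The singular values of a
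standard Gaussian $d \times l$ matrix with $l \leq d$ lie within
$\sqrt l + x$ of $\sqrt d$ with probability at least $1 - 2e^{-x^2/2}$
\citep{DS01}. Hence
\begin{equation} \label{eq:D}
\P\big(D_J > C(\sqrt m + x)\big) \leq 2e^{-x^2/2} \quad \text{for } 0 \leq x \leq \sqrt n.
\end{equation}
As $|\mJ_m| \leq e^{Ca^2}$, we can fix a constant $A \geq 1$ such that
the event
$$
\mG_m = \big\{|\bar\chi - \sqrt n| \leq \sqrt m\big\} \cap
\bigcap_{J \in \mJ_m}\big\{\|g^J\|_2 \leq Aa,\; D_J \leq Aa,\; \sqrt n/2 \leq \chi_J \leq 2\sqrt n\big\}
$$
satisfies $\P(\mG_m^c) \leq Ce^{-m/C}$. We call $\beta$
\emph{$m$-regular} if $|\beta_j| \leq B\bar\sigma\sqrt{\ell_m/n}$ for
all $j \notin I_m$, where the constant $B$ is chosen in the next
proof.

\begin{lemma} \label{lem:local}
The following holds for both estimators.
\begin{enumerate}
\item If $\beta$ is not $m$-regular, then $R > m$ on $\mG_m$.
\item Let $\beta$ be $m$-regular and let $J \in \mJ_m$. Then $\sigma_J
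= \bar\sigma(1 + O(a^2/n))$. Suppose that $\|g^J\|_2 \leq 3Aa$, $D_J
\leq Aa$ and $\chi_J \geq \sqrt n/2$, and let $f = Y - Xb$ with $b \in
\{b^J,\bar b\}$. Then $\|f\|_2^2$ and $e_J'f$ are both of the form
$\|e_J\|_2^2(1 + O(a^2/n))$, and
\begin{equation} \label{eq:expand}
X_J'f + nb_J = \|e_J\|_2(g^J + \xi) + n\beta_J, \quad \text{where } \;
\|\xi\|_2 \leq C\Big(\frac{a^2}{\sqrt n} + D_J\Big)\frac{a}{\sqrt n}.
\end{equation}
\item On $\mG_m \cap \{R \leq m\}$, we have $\|Y - X\hat\beta\|_2 =
\bar\sigma\sqrt n\,\big(1 + O(\sqrt{m/n} + a^2/n)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume the three bounds on $g^J$, $D_J$ and $\chi_J$ stated in 2). The
eigenvalues of $X_J'X_J$ then lie in $[n/2,2n]$. For $b$ supported in
$J$, let $h = b_J - \beta_J$, so that $f = e_J - X_Jh$. If $b = b^J$,
optimality gives $X_J'X_Jh = \|e_J\|_2\,g^J - \rho(f)s$, where
$\|s\|_2 \leq Ca$ by \eqref{eq:sJ}. For both estimators, $\rho(f) \leq
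2\|e_J\|_2 + \sqrt{2n}\|h\|_2$. As $a^2/n$ is small, this implies
\begin{equation} \label{eq:h}
\|h\|_2 \leq C\|e_J\|_2\,a/n,
\end{equation}
with a constant that does not involve $B$.

\emph{1)} We may assume that $p > 2m$. On $\mG_m \cap \{R \leq m\}$,
take $J = I_m \cup \hat S$, so that $\hat\beta = b^J$. At least $m$
indices in $I_m$ are not selected, and \eqref{eq:h} gives $m\max_{j
\notin I_m}\beta_j^2 \leq \|h\|_2^2 \leq C\bar\sigma^2a^2/n$. So
$\beta$ is $m$-regular for a suitable $B$.

\emph{2)} We have $\bar\sigma^2 - \sigma_J^2 = \|\beta_{J \setminus
I_m}\|_2^2 \leq 2B^2\bar\sigma^2a^2/n$. This proves the first claim
and shows that \eqref{eq:h} also holds for $b = \bar b$. By
\eqref{eq:h}, both $|e_J'X_Jh|$ and $\|X_Jh\|_2^2$ are at most
$C\|e_J\|_2^2a^2/n$. Finally, \eqref{eq:expand} holds with $\xi = (n\I
- X_J'X_J)h/\|e_J\|_2$.

\emph{3)} Apply 2) with $J = I_m \cup \hat S$ to both $b^J =
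\hat\beta$ and $\bar b$, and use $\|\bar e\|_2 = \bar\sigma\bar\chi$.
\end{proof}

\subsection{Small models and proof of Theorem~\ref{thm:fdr}}

For $b \in \R^p$ with $f = Y - Xb \neq 0$, we put $\zeta(b) = (X'f +
nb)/\rho(f)$. Our comparison vector is
$$
z = \zeta(\bar b) = (X'\bar e + n\bar b)/\rho(\bar e).
$$
Conditionally on $(X_{N^c},\eps)$, the vector $z_{N^c}$ is fixed and
the $z_j$, $j \in N$, are iid centered normal with standard deviation
$\|\bar e\|_2/\rho(\bar e)$. So Lemma~\ref{lem:orth} applies to $z$.

\begin{proposition}[Small models] \label{prop:compare}
Let $\beta$ be $m$-regular. In the case of SLOPE, assume also that
$\bar\sigma \leq 2\sigma$. Then, with $\delta = m^2\ell_1/\sqrt n$,
$$
\sum_{|I| \leq m}\big|\P(\hat S = I) - \P(\sel(z) = I)\big| \leq C\big(\delta + e^{-m/C}\big).
$$
\end{proposition}

\begin{proof}
We may assume that $\delta$ is small and $m$ is large. Then $a^2/\sqrt
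n \leq \delta$, and Appendix~\ref{app:gauss} applies. There are about
$p^m$ sets $I$, so we need to compare the two probabilities up to a
\emph{factor} close to one.

Fix $I$ with $|I| \leq m$, let $J = I_m \cup I$, and write $g,\chi,D$
for $g^J,\chi_J,D_J$. For $i = 1,2,3$, let
$$
\mT_i = \big\{\|g\|_2 \leq iAa,\; |\chi - \sqrt n| \leq 2i\sqrt m\big\}.
$$
On $\mG_m$, part 2) of Lemma~\ref{lem:local} with $b = \bar b$ gives
$|\chi - \bar\chi| \leq Ca^2/\sqrt n \leq 1$. Hence $\mG_m \subseteq
\mT_1 \cap \{D \leq Aa\}$. In Steps 1 to 3, we work on $\mT_3 \cap \{D
\leq Aa\}$, where part 2) of that lemma applies. We let $b \in
\{b^J,\bar b\}$, $f = Y - Xb$, $u = f/\rho(f)$ and $\zeta = \zeta(b)$.
Note that $u \neq 0$ and that $u$ and $\zeta_J$ are functions of
$(X_J,e_J)$.

\medskip

\emph{Step 1: the columns outside $J$.} Let $\theta =
\beta_{J^c}/\sigma_J$, so that $\|\theta\|_2 < 1$, and let $\Gamma
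\sim \mN(0,\I - \theta\theta')$. Given $(X_J,e_J)$, the vector
$\zeta_{J^c} = X_{J^c}'u$ is distributed as
\begin{equation} \label{eq:cond}
\|u\|_2(\mu\theta + \Gamma), \quad \text{where } \;
\mu = \frac{e_J'u}{\sigma_J\|u\|_2}.
\end{equation}

We claim that for $b = b^J$, the events $\hat S = I$ and $\sel(\zeta)
= I$ agree almost surely. If $\hat S = I$, then $\hat\beta = b^J$ and
$X'u \in \dw(b^J)$, so that $\prox(\zeta) = nb^J/\rho(f)$. Conversely,
let $\sel(\zeta) = I$. Then $\prox(\zeta)$ is supported in $J$, and it
equals $nb^J/\rho(f)$ by the optimality of $b^J$ on $J$. Hence $X'u
\in \dw(b^J)$, and $b^J$ is a global minimizer with support $I$. The
support $E$ of any global minimizer satisfies $\sum_{j \in E}|X_j'u| =
W_{|E|}$. For $E \not\subseteq J$, this has probability zero, because
the law in \eqref{eq:cond} has a density. So $\hat\beta = b^J$ almost
surely, and the claim follows.

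It remains to show that $\P(\sel(\zeta) = I)$ is nearly the same for
the two choices of $b$.

\medskip

\emph{Step 2: a monotone function.} For $y > 0$, let $t(y) =
y\sigma_J/(\sigma\sqrt n)$ for SLOPE and $t(y) = 1$ for square-root
SLOPE, and let $\bar t = t(\sqrt n) \in [1,2]$. For $x \in \R^J$, let
$K(x)$ be the set of $\omega \in \R^{J^c}$ for which the vector with
parts $\bar tx$ and $\omega$ has selected set $I$. By
Lemma~\ref{lem:sel}, $K(x)$ is symmetric and convex, possibly empty.
It grows with $|x_j|$ for $j \in I$ and shrinks as $|x_j|$ grows for
$j \in J \setminus I$.

The probability $\P(\tau(\mu\theta + \Gamma) \in K(x))$ is
non-increasing in $\tau > 0$. It is also non-increasing in $\mu \geq
0$, because the centered Gaussian measure of a symmetric convex set
does not increase as the set is translated away from the origin along
a ray \citep{And55}. We define
$$
\varphi(x,y) = \P\big(t(y)(y\theta + \Gamma) \in K(x)\big).
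$$

\medskip

\emph{Step 3: a sandwich.} Let $x = g + \sqrt n\beta_J/\sigma_J$. By
Lemma~\ref{lem:local}, with $\eta_0 = Ca^2/\sqrt n$,
$$
|\mu - \chi| \leq \eta_0 \quad \text{and} \quad t(\chi - \eta_0) \leq \|u\|_2 \leq t(\chi + \eta_0).
$$
Both $\|e_J\|_2/(\bar t\rho(f))$ and $\sqrt n/\chi$ are of the form $1
+ O(\sqrt{m/n})$. Therefore \eqref{eq:expand} gives $\zeta_J/\bar t =
(1+\alpha)x + \tilde\xi$, where $|\alpha| \leq C\sqrt{m/n}$ and, since
$w_1 \leq Ca$,
$$
4w_1|\alpha| + \|\tilde\xi\|_2 \leq \eta, \quad \text{with } \; \eta = C(D + \sqrt m)\,a/\sqrt n.
$$
Here, $\eta$ is a function of $D$ alone. Let $c_0 = w_p/4$, which
depends only on $q$. As $\eta \leq C\delta$, we may assume that $\eta
\leq c_0/2$. Define increasing bijections of $\R$ by
$$
\psi_\pm(y) = y \pm \eta\,\sign(y)\min\{|y|/c_0,1\}.
$$
Let $\Psi_\pm : \R^J \to \R^J$ apply $\psi_\pm$ to the components in
$I$ and $\psi_\mp$ to those in $J \setminus I$.

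If $c_0 \leq |x_j| \leq 4w_1$, then $\bar t|\psi_-(x_j)| \leq
|\zeta_j| \leq \bar t|\psi_+(x_j)|$. If $|x_j| < c_0$, these three
numbers all lie in $[0,w_p]$, and if $|x_j| > 4w_1$, they all exceed
$w_1$. By Step 2 and part 3) of Lemma~\ref{lem:sel}, $K(\Psi_-x)
\subseteq K(\zeta_J/\bar t) \subseteq K(\Psi_+x)$. Together with
\eqref{eq:cond}, this yields, for both choices of $b$,
\begin{equation} \label{eq:sandwich}
\varphi(\Psi_-x,\chi + \eta_0) \leq \P(\sel(\zeta) = I \mid X_J,e_J) \leq \varphi(\Psi_+x,\chi - \eta_0).
\end{equation}

\medskip

\emph{Step 4: change of variables.} Condition on a value $D \leq Aa$,
and recall that $D$ is independent of $(g,\chi)$. The maps $(x,\chi)
\mapsto (\Psi_\pm x,\chi \mp \eta_0)$ are piecewise affine bijections
with Jacobian $e^{O(m\eta)}$. They move $g$ by at most $2\eta\sqrt m$
and $\chi$ by $\eta_0$. So they map $\mT_1$ into $\mT_2$, and their
inverses map $\mT_2$ into $\mT_3$. On $\mT_3$, the logarithm of the
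density of $(g,\chi)$ has gradient $-g = O(a)$ in $g$ and derivative
$(n-1)/\chi - \chi = O(\sqrt m)$ in $\chi$. Either change of variables
thus costs a factor between $e^{-\Delta}$ and $e^\Delta$, where
$$
C\big(m\eta + a\eta\sqrt m + \eta_0\sqrt m\big) \leq \Delta, \quad \text{with } \;
\Delta = C\delta(1 + D/\sqrt m).
$$
Let $\delta' = \delta + e^{-m/C}$. By \eqref{eq:D}, $\E[e^\Delta; D
\leq Aa] \leq 1 + C\delta$ and $\E[e^{-\Delta}; D \leq Aa] \geq 1 -
C\delta'$. Now put $\pi_I = \E[\varphi(x,\chi);\mT_2]$. Integrate the
upper bound in \eqref{eq:sandwich} over $\mT_1$, and the lower bound
over the preimage of $\mT_2$. By Step 1, each of the two events $F =
\{\hat S = I\}$ and $F = \{\sel(z) = I\}$ satisfies
$$
\P(F \cap \mG_m) \leq (1 + C\delta)\pi_I \quad \text{and} \quad \P(F) \geq (1 - C\delta')\pi_I.
$$
Calling these events $F_1$ and $F_2$, in either order, we get $\P(F_1)
- \P(F_2) \leq \P(F_1 \cap \mG_m^c) + C\delta'\P(F_2)$. Summing over
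$I$ gives the bound $2\P(\mG_m^c) + 2C\delta'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fdr}]
Let $m = \lfloor(\sqrt n/\ell_1)^{2/5}\rfloor$, which we may assume to
be large. Then $\delta \leq m^{-1/2}$. If $\beta$ is not $m$-regular,
then $\P(R \leq m) \leq Ce^{-m/C}$ by Lemma~\ref{lem:local}.
Otherwise, we combine Proposition~\ref{prop:compare} with
Lemma~\ref{lem:orth}, taking $t = 1$ and $\gamma = q$. In both cases,
$$
\E[\FDP; R \leq m] \leq \frac{qp_0}{p}\P(R \leq m) + Cm^{-1/2}.
$$
Corollary~\ref{cor:fdp} with $M = m$, $\gamma = q$ and $x =
2\sqrt{(\log m)/m}$ gives
$$
\E[\FDP; R > m] \leq \frac{qp_0}{p}\P(R > m) + C\sqrt{(\log m)/m}.
$$
We add the two bounds and use $\sqrt{(\log m)/m} \leq
C(\ell_1^2/n)^{1/11}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:minimax}}

In the remainder, $k/p \to 0$ and $\ell = \ell_k \to \infty$. Since
$-\log T(x) \sim x^2/2$, we have, for fixed $\nu,K > 0$,
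\begin{equation} \label{eq:asymp}
w_r^2 = (2 + o(1))\ell \;\text{ uniformly for } \nu k \leq r \leq Kk, \qquad
\sum_{r=1}^k w_r^2 = (2 + o(1))k\ell.
\end{equation}
Statements that are uniform in $\beta$ are proved along an arbitrary
sequence with $\|\beta\|_0 \leq k$. We write $S = \supp(\beta)$.

\begin{lemma} \label{lem:fit}
Let $k\ell/n \to 0$, and let $K \geq 1$ be a fixed integer. Suppose
that the random quantities $b$, $s$ and $\rho$ satisfy $X'(Y - Xb) =
\rho s$ and $s \in \dw(b)$, where either $\rho = \sigma\sqrt n$ or
$\rho = (1 + o(1))\|Y - Xb\|_2$. On the event $\|b\|_0 \leq Kk$, both
$$
\|Y - Xb\|_2^2 - \|\eps\|_2^2 \qquad \text{and} \qquad n\|b - \beta\|_2^2
$$
are of the form $\sigma^2\|s_S\|_2^2 + o_P(\sigma^2k\ell)$.
\end{lemma}

\begin{proof}
Let $U = \supp(b) \setminus S$, $J = S \cup U$ and $g =
X'\eps/\|\eps\|_2 \sim \mN(0,\I_p)$. The singular value bound and a
union bound over all sets of size at most $(K+1)k$ give $\|X_J'X_J/n -
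\I\|_2 = o_P(1)$. Since $T(x) \leq e^{-x^2/2}$, we have
$\E\sum_j\max\{g_j^2 - 2\ell,0\} \leq 2pe^{-\ell} \leq k$. Using
\eqref{eq:face} and \eqref{eq:asymp} for the last inequality, we get
\begin{equation} \label{eq:gs}
\|g_S\|_2^2 = o_P(k\ell), \qquad \|g_U\|_2^2 \leq 2\ell|U| + o_P(k\ell), \qquad
\|s_U\|_2^2 \geq 2\ell|U| - o(k\ell).
\end{equation}
Moreover, $\|s_J\|_2^2 = O(k\ell)$ for fixed $K$. The vectors $Y - Xb$
and $\eps$ differ by an element of the column space of $X_J$, and
their projections onto this space have norms $o_P(\rho)$ and
$o_P(\|\eps\|_2)$. So in both cases $\rho = (1 + o_P(1))\sigma\sqrt
n$.

Let $h = n(b - \beta)_J/\rho$. The equation $X_J'(Y - Xb) = \rho s_J$
gives $h = g_J - s_J$ up to an error of norm $o_P(\sqrt{k\ell})$.
Since $h_js_j \geq 0$ for $j \in U$,
$$
\|g_U\|_2^2 \geq \|h_U\|_2^2 + \|s_U\|_2^2 - o_P(k\ell).
$$
By \eqref{eq:gs}, $\|h_U\|_2^2 = o_P(k\ell)$. Consequently, $\|h\|_2^2
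= \|s_S\|_2^2 + o_P(k\ell)$ and $g_J'h = o_P(k\ell)$. The claims now
follow from $n\|b - \beta\|_2^2 = \rho^2\|h\|_2^2/n$ and
$$
\|Y - Xb\|_2^2 - \|\eps\|_2^2 = -\frac{2\rho\|\eps\|_2}{n}\,g_J'h + \frac{\rho^2}{n^2}\|X_Jh\|_2^2. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:minimax}]
If $R > Kk$, then $\FDP \geq 1 - 1/K$. By Corollary~\ref{cor:fdp} with
$M = Kk$, $\gamma = q$ and $x = (1-q)/2$, the probability of this
event is arbitrarily small for large $K$, uniformly in $n$. On its
complement, we apply Lemma~\ref{lem:fit} and use $\|s_S\|_2^2 \leq
\sum_{r \leq k}w_r^2 = (2 + o(1))k\ell$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:threshold}}

Constants may now also depend on $c$. We have $k\ell/n = (c +
o(1))/\ell$. For large $n$, both $m\ell_m^2$ and $m\ell_m^3$ increase
in $m \leq k$. Since $k \to \infty$, this shows that $\ell_1^2/n \to
0$. In particular, $\|\eps\|_2^2 = \sigma^2n(1 + o_P(1/\ell))$.

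Non-zero coefficients that are not selected also inflate the residual.
The next lemma bounds their contribution, using that if they were too
large, many of them would have to be selected.

\begin{lemma} \label{lem:hidden}
Consider SLOPE under the assumptions of Theorem~\ref{thm:threshold}.
For large $n$ and every $m \leq k$, either $\P(R \leq m) \leq
Ce^{-m/C}$, or $\beta$ is $m$-regular and
$$
w_m^2\big(1 - \sigma^2/\bar\sigma^2\big) \leq 4c + Cm\ell_m^2/n + o(1),
$$
where the $o(1)$ term is uniform in $m$ and $\beta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}, we may assume that $\beta$ is $m$-regular.
Let $y = X'\bar e/\|\bar e\|_2$. On $\mG_m \cap \{R \leq m\}$, let $E$
be any set of $m$ indices outside $I_m \cup \hat S$, and let $J = I_m
\cup \hat S \cup E$. Both $b^J = \hat\beta$ and $\bar b$ vanish on
$E$. Subtracting the two instances of \eqref{eq:expand} gives
$$
\|X_E'(Y - X\hat\beta) - X_E'\bar e\|_2 \leq C\|\bar e\|_2\,a^2/\sqrt n.
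$$
Moreover, $X'(Y - X\hat\beta) \in \sigma\sqrt nP_w^\pm$ and
$\sigma\sqrt n/\|\bar e\|_2 \leq 1 + 2\sqrt{m/n}$, while $W_m/m \leq
(w_m^2 + 2)^{1/2}$ by \eqref{eq:weights}. Therefore,
$$
\frac1m\sum_{j \in E}|y_j| \leq \tau, \quad \text{where } \; \tau = w_m + 1/w_m + C\ell_m\sqrt{m/n}.
$$
It follows that on $\mG_m \cap \{R \leq m\}$, fewer than $2m$ indices
$j \notin I_m$ have $|y_j| > \tau$. Since $m\ell_m^2/n = O(1)$ and
$m\ell_m^3/n = O(\ell)$, we have $\tau - w_m = O(1)$ and $\tau^2 -
w_m^2 = O(\sqrt\ell)$. By \eqref{eq:tail}, $T(\tau) \geq
(m/p)e^{-C\sqrt\ell}$.

Let $\theta = \beta_{I_m^c}/\bar\sigma$, so that $\|\theta\|_2^2 = 1 -
\sigma^2/\bar\sigma^2$. We have $\I - \theta\theta' = (\I -
\lambda\theta\theta')^2$ for some $\lambda \in [1/2,1]$. As in
\eqref{eq:cond}, $y_{I_m^c}$ is thus distributed as $G + (\bar\chi -
\lambda\theta'G)\theta$, where $G$ is standard normal and independent
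of $\bar\chi$. Except with probability $Ce^{-m/C}$, the coefficient of
$\theta$ is at least $\sqrt n - 2\sqrt m$. In that case,
$$
|y_j| \geq \sign(\theta_j)G_j + \mu_j, \quad \text{where } \; \mu_j = (\sqrt n - 2\sqrt m)|\theta_j|.
$$
The right-hand sides are independent. Let $\Lambda = \sum_j(1 -
\Phi(\tau - \mu_j))$, where sums run over the at most $k$ indices with
$\theta_j \neq 0$. If $\Lambda \geq 4m$, then by the Chernoff bound at
least $2m$ of the right-hand sides exceed $\tau$, except with
probability $e^{-m/2}$. This gives the first alternative.

Suppose that $\Lambda < 4m$. Then at most $8m$ indices have $\mu_j
\geq \tau$, and by regularity they contribute at most $Cm\ell_m$ to
$\sum_j\mu_j^2$. For $\mu_j < \tau$, we have $T(\tau - \mu_j) \geq
T(\tau)e^{\tau\mu_j - \mu_j^2/2} \geq T(\tau)e^{\tau\mu_j/2}$, and
hence
$$
\sum_{\mu_j < \tau}e^{\tau\mu_j/2} \leq \frac{8m}{T(\tau)} \leq pe^{C\sqrt\ell}.
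$$
The function $x \mapsto \log^2(e + x)$ is increasing and concave on
$[0,\infty)$. By Jensen's inequality,
$$
\sum_{\mu_j < \tau}(\tau\mu_j/2)^2 \leq k\log^2\big(e + (p/k)e^{C\sqrt\ell}\big) = (1 + o(1))k\ell^2.
$$
Altogether, $w_m^2\sum_j\mu_j^2 \leq (4 + o(1))k\ell^2 + Cm\ell_m^2$.
Since $\sum_j\mu_j^2 = (1 + o(1))n\|\theta\|_2^2$, this is the second
alternative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}] \leavevmode

(lower bound) Let $\beta$ have $k$ components equal to $\sigma$ and
all others zero. Fix $0 < \gamma < \min\{1,qe^{2c}\}$ and an integer
$K$ with $1 - 1/K > \gamma$. If $R > Kk$, then $\FDP > \gamma$. On
$\{R \leq Kk\}$, Lemma~\ref{lem:fit} gives $\|\hat\beta - \beta\|_2 =
o_P(\sigma)$. So, outside an event of vanishing probability, $S
\subseteq \hat S$ and $R \geq k$. Then $\|s_S\|_2^2 = (2 + o(1))k\ell$
by \eqref{eq:face} and \eqref{eq:asymp}, and Lemma~\ref{lem:fit} gives
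$\hat t^2 = 1 + (2c + o_P(1))/\ell$. By \eqref{eq:tail},
$$
T(w_R/\hat t) = (qe^{2c} + o_P(1))R/p.
$$
As $p_0/p \to 1$, Corollary~\ref{cor:fdp} with $M = k-1$ yields $\FDP
\geq \gamma - o_P(1)$. Hence $\liminf\FDR \geq \gamma$.

\medskip

(upper bound) We may assume that $qe^{2c} < 1$, and we fix $\gamma \in
(qe^{2c},1)$. Choose integers $M \to \infty$ with $M = o(k)$, $M \leq
\ell$ and $M^2\ell_1/\sqrt n \to 0$. Let $\nu \in (0,1/2)$ be a small
constant, to be chosen in Step 2.

\medskip

\emph{Step 1: $R \geq \nu k$.} Pick $\eta > 0$ with $qe^{2c+\eta} <
\gamma$, and let $t^2 = 1 + (2c+\eta)/\ell$. By \eqref{eq:tail} and
\eqref{eq:asymp}, for large $n$,
\begin{equation} \label{eq:large}
T(w_r/t) \leq \gamma r/p \quad \text{for all } r \geq \nu k.
\end{equation}
We show that $\P(\hat t \leq t) \to 1$. Let $b$ be the square-root
SLOPE estimator with weights $w/t$. By \eqref{eq:large} and
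Corollary~\ref{cor:fdp}, $\P(\|b\|_0 > Kk) \to 0$ if $1 - 1/K >
\gamma$. Lemma~\ref{lem:fit} applies to $b$ with $\rho = \|Y -
Xb\|_2/t$ and gives
$$
\sigma^2n(1 - o_P(1)) \leq \|Y - Xb\|_2^2 \leq \sigma^2n\big(1 + (2c + o_P(1))/\ell\big).
$$
So $0 < \rho < \sigma\sqrt n$ with probability tending to one.

For $\alpha > 0$, let $u_\alpha$ be the projection of $\alpha Y$ onto
the null polyhedron $\{u : X'u \in P_w^\pm\}$. The SLOPE residual is
such a projection \citep[Proposition~3]{ST22}. Thus
$u_{1/(\sigma\sqrt n)}$ has norm $\hat t$, and $u_{1/\rho} = (Y -
Xb)/\rho$ has norm $t$. It remains to note that $\|u_\alpha\|_2$ is
non-decreasing. Indeed, for $\alpha < \tilde\alpha$, the optimality of
the two projections gives
$$
\tilde\alpha\,Y'(u_\alpha - u_{\tilde\alpha}) \leq
\tfrac12\big(\|u_\alpha\|_2^2 - \|u_{\tilde\alpha}\|_2^2\big) \leq
\alpha\,Y'(u_\alpha - u_{\tilde\alpha}),
$$
which forces all three terms to be non-positive. We conclude that
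$\P(R \geq \nu k,\; T(w_R/\hat t) > \gamma R/p) \to 0$.

\medskip

\emph{Step 2: $M < R < \nu k$.} Let $M \leq m \leq 2\nu k$, so that
$m\ell_m^2/n \leq 2\nu c + o(1)$, and suppose that the second
alternative of Lemma~\ref{lem:hidden} holds. Every number of the form
\begin{equation} \label{eq:tform}
t = (\bar\sigma/\sigma)\big(1 + O(\sqrt{m/n} + m\ell_m/n)\big)
\end{equation}
then satisfies $w_m^2(1 - t^{-2}) \leq 4c + C\sqrt\nu + o(1)$, and in
particular $t \leq 1 + o(1)$. By \eqref{eq:weights}, $w_r^2 = (1 +
o(1))w_m^2$ for $m/2 \leq r \leq m$. If $m = M$, this even holds for
all $r \leq M$, since $M \leq \ell$. Choosing $\nu$ small enough, we
obtain from \eqref{eq:tail} that, for large $n$,
\begin{equation} \label{eq:middle}
T(w_r/t) \leq \gamma r/p \quad \text{for all these } r.
\end{equation}
On $\mG_m \cap \{R \leq m\}$, $\hat t$ is of the form \eqref{eq:tform}
by Lemma~\ref{lem:local}. So under either alternative,
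$$
\P\big(m/2 < R \leq m,\; T(w_R/\hat t) > \gamma R/p\big) \leq Ce^{-m/C}.
$$
Summing over $m = 2M,4M,\dots$ up to $2\nu k$ and using Step 1, we get
$\P(R > M,\; T(w_R/\hat t) > \gamma R/p) \to 0$. By
Corollary~\ref{cor:fdp},
$$
\E[\FDP; R > M] \leq \gamma\,\P(R > M) + o(1).
$$

\medskip

\emph{Step 3: $R \leq M$.} Take $m = M$. Under the first alternative
of Lemma~\ref{lem:hidden}, $\P(R \leq M) = o(1)$. Under the second,
$\beta$ is $M$-regular and $\bar\sigma \leq 2\sigma$ for large $n$, so
that Proposition~\ref{prop:compare} applies. On $\{|\bar\chi - \sqrt
n| \leq \sqrt M\}$, the conditional standard deviation $\|\bar
e\|_2/(\sigma\sqrt n)$ of the null components of $z$ is of the form
\eqref{eq:tform}. This event is determined by $(X_{N^c},\eps)$ and has
probability tending to one. By \eqref{eq:middle} and
Lemma~\ref{lem:orth}, we get in either case
$$
\E[\FDP; R \leq M] \leq \gamma\,\P(R \leq M) + o(1).
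$$
Hence $\limsup\FDR \leq \gamma$, and letting $\gamma$ decrease to
$qe^{2c}$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Anderson(1955)]{And55} T.~W. Anderson. The integral of a
symmetric unimodal function over a symmetric convex set and some
probability inequalities. \emph{Proc. Amer. Math. Soc.} 6, 1955.

\bibitem[Barber and Cand\`es(2015)]{BC15} R.~F. Barber and E.~J.
Cand\`es. Controlling the false discovery rate via knockoffs.
\emph{Ann. Statist.} 43, 2015.

\bibitem[Benjamini and Hochberg(1995)]{BH95} Y. Benjamini and Y.
Hochberg. Controlling the false discovery rate: a practical and
powerful approach to multiple testing. \emph{J. Roy. Statist. Soc. B}
57, 1995.

\bibitem[Bogdan et~al.(2015)]{BBSSC15} M. Bogdan, E. van den Berg, C.
Sabatti, W. Su and E.~J. Cand\`es. SLOPE -- adaptive variable
selection via convex optimization. \emph{Ann. Appl. Stat.} 9, 2015.

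\bibitem[Breheny(2019)]{Bre19} P. Breheny. Marginal false discovery
rates for penalized regression models. \emph{Biostatistics} 20, 2019.

\bibitem[Bu et~al.(2023)]{BKRS23} Z. Bu, J.~M. Klusowski, C. Rush and
W.~J. Su. Characterizing the SLOPE trade-off: a variational
perspective and the Donoho--Tanner limit. \emph{Ann. Statist.} 51,
2023.

\bibitem[Campi and Garatti(2023)]{CG23} M.~C. Campi and S. Garatti.
Compression, generalization and learning. \emph{J. Mach. Learn. Res.}
24, 2023.

\bibitem[Cand\`es et~al.(2018)]{CFJL18} E.~J. Cand\`es, Y. Fan, L.
Janson and J. Lv. Panning for gold: `model-X' knockoffs for high
dimensional controlled variable selection. \emph{J. Roy. Statist. Soc.
B} 80, 2018.

\bibitem[Davidson and Szarek(2001)]{DS01} K.~R. Davidson and S.~J.
Szarek. Local operator theory, random matrices and Banach spaces. In
\emph{Handbook of the Geometry of Banach Spaces}, Vol.~I, 2001.

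\bibitem[Derumigny(2018)]{Der18} A. Derumigny. Improved bounds for
square-root Lasso and square-root Slope. \emph{Electron. J. Stat.} 12,
2018.

\bibitem[Drysdale et~al.(2019)]{DPHNG19} E. Drysdale, Y. Peng, T.~P.
Hanna, P. Nguyen and A. Goldenberg. The false positive control Lasso.
arXiv:1903.12584, 2019.

\bibitem[Graczyk et~al.(2023)]{GSST23} P. Graczyk, U. Schneider, T.
Skalski and P. Tardivel. A unified framework for pattern recovery in
penalized and thresholded estimation and its geometry.
arXiv:2307.10158, 2023.

\bibitem[Hejn\'y et~al.(2023)]{HWB23} I. Hejn\'y, J. Wallin and M.
Bogdan. Weak pattern convergence for SLOPE and its robust versions.
arXiv:2303.10970, 2023.

\bibitem[Hu and Lu(2022)]{HL22} H. Hu and Y.~M. Lu. SLOPE for sparse
linear regression: asymptotics and optimal regularization. \emph{IEEE
Trans. Inform. Theory} 68, 2022.

\bibitem[Kos and Bogdan(2020)]{KB20} M. Kos and M. Bogdan. On the
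asymptotic properties of SLOPE. \emph{Sankhy\=a A} 82, 2020.
arXiv:1908.08791.

\bibitem[Liang et~al.(2023)]{LZCLT23} J. Liang, X. Zhang, H. Chen, W.
Li and X. Tang. Stepdown SLOPE for controlled feature selection. In
\emph{Proc. AAAI}, 2023.

\bibitem[Schneider and Tardivel(2022)]{ST22} U. Schneider and P.
Tardivel. The geometry of uniqueness, sparsity and clustering in
penalized estimation. \emph{J. Mach. Learn. Res.} 23, 2022.
arXiv:2004.09106.

\bibitem[Stucky and van de Geer(2017)]{SvdG17} B. Stucky and S. van de
Geer. Sharp oracle inequalities for square root regularization.
\emph{J. Mach. Learn. Res.} 18, 2017.

\bibitem[Su and Cand\`es(2016)]{SC16} W. Su and E.~J. Cand\`es. SLOPE
is adaptive to unknown sparsity and asymptotically minimax. \emph{Ann.
Statist.} 44, 2016.

\end{thebibliography}

\end{document}
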